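\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nbc}{nbc}
\DeclareMathOperator{\diag}{diag}

\title{Asymptotics of the billiard complexity in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(n,d)$ be the number of words of length $n$ which code a billiard orbit in the hypercube of $\R^d$. Bedaride and Hubert showed that it has order $n^{3d-3}$. We prove that
$p(n,d)=c_dn^{3d-3}-c'_dn^{3d-4}\log n+O(n^{3d-4})$, with explicit constants, and that $c'_d>0$ for $d\geq3$. For the usual cube, $c_3=(\pi^2+6)/(24\pi^4)$.\\

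R\'ESUM\'E: Nous donnons, en toute dimension, un d\'eveloppement asymptotique \`a deux termes de la complexit\'e globale du billard cubique. Les constantes sont explicites.
\end{abstract}

\maketitle

{\bf Keywords}: Billiard, words, complexity function, hyperplane arrangements, lattice points.

AMS codes: 37C83; 68R15; 05A16; 52C35; 11D45.

\section{Introduction}

A billiard orbit in a polyhedron is the path of a point which travels in a straight line and is reflected by the faces. If each face carries a letter, the orbits which avoid the faces of codimension two spell out words, and the complexity counts the words of length $n$ so obtained. It is called directional when the initial direction is fixed, and global when all orbits are allowed. In the hypercube $[0,1]^d$ we give the letter $i$ to the two faces orthogonal to the $i$-th axis, and we write $p(n,d)$ for the global complexity.

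For generic directions the directional complexity of the hypercube is known exactly. This is due to Morse and Hedlund \cite{MH} for the square, to Arnoux, Mauduit, Shiokawa and Tamura \cite{AMST} for the cube, and to Baryshnikov \cite{Ba} in every dimension.

The global complexity has mostly been studied in the plane. Mignosi \cite{Mi} proved that $p(n,2)=1+\sum_{i\leq n}(n-i+1)\phi(i)$, which is equivalent to $n^3/\pi^2$, and Berstel and Pocchiola \cite{BP} recovered this formula from an arrangement of lines. Cassaigne, Hubert and Troubetzkoy \cite{CHT} obtained cubic bounds for rational convex polygons. Recently Athreya, Hubert and Troubetzkoy \cite{AHT} found the exact cubic asymptotics for all regular polygons.

In higher dimension, the best result that we know is the theorem of Bedaride and Hubert \cite{BH}: the ratio $p(n,d)/n^{3d-3}$ stays between two positive constants. Here we show that this ratio converges, and we determine both the limit and the exact speed of convergence.

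Let $\mathcal G_d$ be the set of multigraphs on $\{1,\dots,d\}$ whose edges can be split into two spanning trees. For $G\in\mathcal G_d$, let $d_i$ be the degree of the vertex $i$, let $\nu$ be the number of double edges, and let $\nu_i$ be the number of double edges at $i$. Let $A_G$ be the signed edge--vertex incidence matrix without its last column; it has size $(2d-2)\times(d-1)$. With one variable $s_e$ for each edge, put $D_G(s)=\det\big(A_G\,|\,\diag(s)A_G\big)$ and
$$c(G)=\Big(\frac3{\pi^2}\Big)^{\nu}\,\frac{\prod_i(d_i-2)!}{(3d-5)!}\int_{[0,1]^{2d-2}}|D_G(s)|\,ds.$$
Finally let
$$\kappa=\prod_{p\ \mathrm{prime}}\Big(1-\frac1p\Big)^3\Big(1+\frac3p+\frac1{p^2}\Big).$$

\begin{theorem}\label{main}
For every $d\geq2$ we have
$$p(n,d)=c_d\,n^{3d-3}-c'_d\,n^{3d-4}\log n+O(n^{3d-4}),$$
where
$$c_d=\sum_{G\in\mathcal G_d}c(G),\qquad
c'_d=\frac{\pi^4\kappa\,(3d-5)}4\sum_{G\in\mathcal G_d}c(G)\sum_{i:\,\nu_i\geq2}\frac1{d_i-2}\binom{\nu_i}2.$$
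The constant $c_d$ is positive, and so is $c'_d$ if $d\geq3$. In particular
$$p(n,3)=\frac{\pi^2+6}{24\pi^4}\,n^6-\frac\kappa8\,n^5\log n+O(n^5).$$
\end{theorem}

\begin{remark}
The constants implied by $O$ and $\ll$ depend only on $d$, and on $\varepsilon>0$ when it appears. For $d\geq4$ we leave $c_d$ and $c'_d$ as finite sums of integrals, which we do not evaluate in closed form.
\end{remark}

\subsection{Overview of the proof}
In suitable coordinates the billiard words are the regions of hyperplane arrangements. As in \cite{BP} we count regions by means of vertices, with Zaslavsky's theorem in place of Euler's formula. A vertex is a line determined by $2d-2$ faces of codimension two which it meets, and these faces define a graph of $\mathcal G_d$; see Section \ref{secprel}. Counting such sets of faces gives the first term, in Section \ref{secfirst}.

The difficulty is that a line may meet more faces than are needed to determine it. In Sections \ref{secmult} and \ref{seccirc} we prove that the relations between faces which involve four letters or more are negligible. Those which involve three letters produce the second term, in Section \ref{secsecond}.

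\section{Background}

\subsection{Billiard}
Unfolding turns an orbit into a line of $\R^d$, and the letter $i$ is read when the $i$-th coordinate is an integer. After a symmetry and a small perturbation, which do not change a finite word, all coordinates increase along the line. The $i$-th coordinate then takes the value $k$ at time
$$\tau_{i,k}=\alpha_i+k\theta_i,\qquad \theta_i>0.$$
From now on a \emph{line} is such a pair $(\alpha,\theta)$, up to increasing affine changes of time. Billiard words are thus obtained by interleaving $d$ arithmetic progressions. This description is already used for the computations in \cite{OEIS}.

\begin{definition}
An \emph{event} is a pair $(i,k)$ with $1\leq i\leq d$ and $k\in\Z$. A \emph{coincidence of type $ij$} of a line is a pair of events $(i,k),(j,l)$, with $i\neq j$, which occur at the same time. We identify it with the linear form $\tau_{i,k}-\tau_{j,l}$ on $\R^{2d}$, where $i<j$.
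\end{definition}

We view a set of coincidences as a multigraph on the letters, and we write $(i,k_{e,i})$ for the event of the edge $e$ at the letter $i$. The coincidences of a line vanish at $(\alpha,\theta)$ and at $((1,\dots,1),0)$. Hence those which use $q$ given letters have rank at most $2q-2$. In particular two coincidences of the same type span all the others of that type. Two coincidences $e,e'$ of type $ij$ are consecutive within this type if and only if $k_{e',i}-k_{e,i}$ and $k_{e',j}-k_{e,j}$ are coprime.

\subsection{Combinatorics}
Let $\mathcal E$ be a finite, totally ordered set of pairwise non-proportional linear forms. A \emph{circuit} is a minimal dependent subset. If $B$ is a maximal independent subset and $h\in\mathcal E\setminus B$, then $B\cup\{h\}$ contains a unique circuit $C(B,h)$. Let $\nbc(\mathcal E)$ be the number of such $B$ for which no $h\in\mathcal E\setminus B$ is the least element of $C(B,h)$. We use the following results of Rota \cite{Ro} and Zaslavsky \cite{Za}.

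\begin{lemma}\label{zas}
The number $\nbc(\mathcal E)$ does not depend on the order. If $K$ is a nonempty open convex set, the kernels of the forms of $\mathcal E$ cut $K$ into $\sum_X\nbc(\mathcal E_X)$ regions. Here $X$ runs over the intersections of kernels which meet $K$, the whole space included, and $\mathcal E_X$ is the set of forms of $\mathcal E$ vanishing on $X$.
\end{lemma}

\subsection{Geometry}
We call a set or a function \emph{tame} if it is semi-algebraic, with a description whose number of variables, number of polynomials and degrees are bounded in terms of $d$. By the Tarski--Seidenberg theorem, fibres and images of tame sets by tame maps are tame. A tame function of one variable is monotone on each of $O(1)$ intervals. We write $|\cdot|$ for the sup norm, and $\lambda_1(\Gamma)$ for the least norm of a nonzero vector of a lattice $\Gamma$.

\begin{lemma}[Davenport \cite{Da}]\label{dav}
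A tame subset $A$ of $\prod_i[-U_i,U_i]$, where $U_i\geq1$, contains $\vol A+O(\prod_iU_i/\min_iU_i)$ integer points. A tame subset $A$ of $[-U,U]^2$ contains $\vol A/\det\Gamma+O(1+U/\lambda_1(\Gamma))$ points of a plane lattice $\Gamma$.
\end{lemma}

The second statement is the first one in a reduced basis of $\Gamma$. We also need three standard facts from the geometry of numbers, see \cite{Cas}.

\begin{lemma}\label{gon}
\begin{enumerate}
\item A symmetric convex plane set $A$ contains $O(1+\vol A/\det\Gamma)$ primitive vectors of a lattice $\Gamma$.
\item A lattice $\Gamma$ of rank $j$ with $j$ independent vectors of norm at most $n$ has $O(n^j/\det\Gamma)$ vectors of norm at most $n$.
\item If $V\subset\R^a$ is a rational subspace, then $V\cap\Z^a$ and $V^\perp\cap\Z^a$ have the same determinant $D$, and each has a basis of vectors of norm $O(D)$.
\end{enumerate}
\end{lemma}

\subsection{Number theory}
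For a vector $v=(a,b)$ with positive coordinates we put $r=a+b$ and $x=a/r$, and likewise with indices. A starred sum is over the vectors with positive coprime integer coordinates. We write $y_+=\max(y,0)$, and $\sigma_0(m)$, $\sigma_1(m)$ for the number and the sum of the divisors of $m$.

\begin{lemma}\label{farey}
Let $f:(0,1)\to[0,1]$ and $R:(0,1)\to(0,n]$ be tame. Then
$$\sums_v f(x)\Big(1-\frac r{R(x)}\Big)_+=\frac1{\zeta(2)}\int f(x)\Big(1-\frac r{R(x)}\Big)_+dv+O(n).$$
\end{lemma}

\begin{proof}
Niederreiter \cite{Ni} proved that an interval $I\subset(0,1)$ contains $|I|\sum_{r\leq y}\phi(r)+O(y)$ reduced fractions of denominator at most $y$. By partial summation, every tame $F:(0,1)\to[0,1]$ therefore satisfies
$$\sums_{v:\,r\leq y}rF(x)=\Big(\int_0^1F\Big)\sum_{r\leq y}r\phi(r)+O(y^2).$$
Take $F=f\,\mathbf 1_{R\geq y}$, divide by $y^2$ and integrate over $0<y\leq n$. Since $\int_r^Rry^{-2}dy=1-r/R$, the sum in the lemma equals
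$$\int_0^1f(x)\sum_r\phi(r)\Big(1-\frac r{R(x)}\Big)_+dx+O(n).$$
The inner sum is
$$\sum_{q\leq R}\mu(q)\sum_{m\leq R/q}m\Big(1-\frac{mq}R\Big)=\sum_{q\leq R}\mu(q)\Big(\frac{R^2}{6q^2}+O(1)\Big)=\frac{R^2}{6\zeta(2)}+O(n).$$
We conclude with $dv=r\,dr\,dx$ and $\int_0^Rr(1-r/R)\,dr=R^2/6$.
\end{proof}

\begin{lemma}\label{gcd}
Let $\Psi(v_1,v_2)$ be tame and zero unless $r_1,r_2\leq n$. If $0\leq\Psi\leq n^2/(r_1r_2)$, then
$$\sums_{v_1,v_2}\gcd(a_1,a_2)\,\Psi(v_1,v_2)=\kappa\log n\int\Psi+O(n^4).$$
\end{lemma}

\begin{proof}
Put $\psi(m)=m\prod_{p|m}(1+1/p)$. For a tame set $A\subset(0,U]^2$ we claim that
\begin{equation}\label{eqA}
\sums_{v\in A,\ m|a}1=\frac{\vol A}{\zeta(2)\psi(m)}+O\Big(\frac{\sigma_1(m)}{m^{3/2}}\,U^{3/2}\Big).
\end{equation}
This is trivial if $U<m$. Otherwise we use M\"obius inversion, and write each squarefree $q$ as $q_1q_2$ with $q_1=\gcd(q,m)$. We must count the points of $mq_2\Z\times q\Z$ in $A$. Their number is $\vol A/(mq_2q)$, with an error $O(U/q)$ if $mq_2\leq U$, and an error $O(U^2/(mq_2q))$ otherwise, since there is then no point. The main terms add up to the one in \eqref{eqA}. The errors add up to $O(\sigma_1(m)m^{-1}U\log(2U/m))$, which proves the claim.

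Let $f$ be tame, with $0\leq f\leq n/r$ and $f=0$ for $r>n$. The set $\{f>y\}$ lies in $\{r\leq\min(n,n/y)\}$. Integrating \eqref{eqA} over $y$ gives
$$\sums_{m|a}f(v)=\frac{\int f}{\zeta(2)\psi(m)}+O\Big(\frac{\sigma_1(m)}{m^{3/2}}\,n^{3/2}\Big).$$
Now write $\gcd(a_1,a_2)=\sum_{m|a_1,\,m|a_2}\phi(m)$, and apply this estimate to $v_1$ and then to $v_2$. The sum of $n/r$ over the vectors with $m|a$ and $r\leq n$ is $O(n^2/m)$, and $\phi(m)\sigma_1(m)\leq m^2$. So the total error is $\ll\sum_{m\leq n}n^{7/2}m^{-1/2}\ll n^4$. The main term is
$$\zeta(2)^{-2}\sum_{m\leq n}\frac{\phi(m)}{\psi(m)^2}\int\Psi,\qquad\text{and}\qquad\int\Psi\ll n^4.$$
We have $m\phi(m)/\psi(m)^2=\prod_{p|m}\big(1-\frac{3p+1}{(p+1)^2}\big)$. Expanding this product as a sum over the divisors of $m$, we find
$$\sum_{m\leq n}\frac{\phi(m)}{\psi(m)^2}=\log n\prod_p\Big(1-\frac{3p+1}{p(p+1)^2}\Big)+O(1)=\zeta(2)^2\kappa\log n+O(1).$$
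\end{proof}

\section{Preliminary results}\label{secprel}

We order the events of a line by time, and by letter in case of a tie. We fix an order on the types, and we order the coincidences of a line first by type and then by time.

\begin{definition}
A \emph{window} $W$ is a line together with $n$ consecutive events, up to translation by $\Z^d$. We denote by $\mathcal E(W)$ the set of coincidences whose two events are in $W$. A \emph{basis} of $W$ is an independent subset of $\mathcal E(W)$ with $2d-2$ elements. It is \emph{primitive} if each of its double edges consists of consecutive coincidences.
\end{definition}

\begin{definition}
Let $\mathcal P$ be the set of pairs $(W,B)$ where $B$ is a primitive basis of $W$. Such a pair is \emph{broken} if there is $h\in\mathcal E(W)\setminus B$, whose type is not double in $B$, with $h=\min C(B,h)$. Let $\mathcal K$ be the set of broken pairs.
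\end{definition}

{\bf Notations.} Consider $m$ coincidences of a window which use $q$ letters. Up to translation they are described by their multigraph and, for each letter $i$ of degree $d_i$, by a \emph{block} of $d_i-1$ differences $k_{e,i}-k_{e',i}$. Together the blocks form the \emph{configuration}, an integer point of $[-n,n]^{2m-q}$. The configuration of a basis has $3d-4$ coordinates. Since a basis determines its line, a given graph and configuration occur in at most $n$ pairs $(W,B)$.

This section proves the following reduction.

\begin{proposition}\label{reduc}
We have $p(n,d)=\#\mathcal P-\#\mathcal K+O(n^{3d-4})$.
\end{proposition}

\begin{lemma}\label{vertices}
We have $p(n,d)=\sum_W\nbc(\mathcal E(W))+O(n^{3d-4})$, where $W$ runs over the windows which have a basis.
\end{lemma}

\begin{proof}
Fix nonnegative integers $n_1,\dots,n_d$ with sum $n$; there are $O(n^{d-1})$ choices. Let
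$$K=\{(\alpha,\theta):\ \tau_{i,0}<\tau_{j,1}\ \text{ and }\ \tau_{i,n_i}<\tau_{j,n_j+1}\ \text{ for all }i,j\}.$$
This open convex set describes the lines which cross $(0,1)^d$ and its translate by $(n_1,\dots,n_d)$. Let $\mathcal E$ be the set of forms $\tau_{i,k}-\tau_{j,l}$ with $i<j$, $1\leq k\leq n_i$ and $1\leq l\leq n_j$. The words with $n_i$ letters $i$, for every $i$, are in bijection with the regions cut in $K$ by $\mathcal E$.

If such a form vanishes at a point of $\overline K$ with all $\theta_i>0$, then $(k,l)$ is at distance at most $1$ from the segment joining $0$ to $(n_i,n_j)$. So only $O(n)$ forms matter, and they have $O(n^{2d-3})$ subsets of size at most $2d-3$. By Lemma \ref{zas}, the number of regions is $O(n^{2d-3})$ plus the sum of $\nbc(\mathcal E(W))$ over the windows which have a basis, whose events are the $(i,k)$ with $1\leq k\leq n_i$, and whose line is in $K$.

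Every window with $n_i$ events of letter $i$ has a unique translate with these events, and its line is in $\overline K$. It remains to bound the contribution of the boundary of $K$. There the line has a coincidence $h_0\notin\mathcal E$, taken from the $O(1)$ forms which define $K$. Putting $h_0$ last in the order, we get $\nbc(\mathcal E(W))\leq\nbc(\mathcal E(W)\cup\{h_0\})$. Putting it first, we see that the right side counts sets made of $h_0$ and $2d-3$ of the $O(n)$ forms above. Each such set determines the line. Thus the boundary contributes $O(n^{2d-3})$.
\end{proof}

\subsection{Proof of Proposition \ref{reduc}}
Fix a window $W$. In a basis counted by $\nbc(\mathcal E(W))$, each double edge contains the first coincidence of its type in $W$. Let $B^*$ be any basis with this last property. In each double edge, replace the first coincidence by the predecessor of the other one. This gives a bijection $B^*\mapsto B$ onto the primitive bases of $W$.

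Let $h\in\mathcal E(W)\setminus B^*$. If the type of $h$ is double, then $h\neq\min C(B^*,h)$. Otherwise, expand $h$ in $B^*$ and in $B$. The two expansions involve the same types and the same simple edges, because the span of each double edge is unchanged. So $h=\min C(B^*,h)$ if and only if $h=\min C(B,h)$. Hence $\nbc(\mathcal E(W))$ is the number of primitive bases $B$ such that $(W,B)$ is not broken, and Lemma \ref{vertices} concludes. \qed

\section{Multilinear equations}\label{secmult}

In this section the forms are multilinear in several blocks of variables, with integer coefficients of size $n^{O(1)}$. The blocks have dimension between $2$ and some $\ell=O(1)$, with $\ell\geq4$. The parameters $X,Y,Z,T$ lie between $1$ and $n^{O(1)}$. A zero is \emph{regular} if the gradient with respect to each block is nonzero. Probabilities refer to independent coordinates, uniform in $[-n,n]\cap\Z$. The \emph{height} $H(u)$ of a nonzero integer vector or matrix is $|u|$ divided by the gcd of the entries.

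\begin{proposition}\label{multi}
\begin{enumerate}
\item For a trilinear form with a block of dimension $2$, the regular zeros have probability $O(n^{-2})$.
\item For a quadrilinear form with two blocks of dimension $2$, the regular zeros have probability $O(n^{-3})$.
\end{enumerate}
\end{proposition}

We start with blocks of dimension two. The next lemma is a variant of results of Reuss \cite{Re}, and it is proved by the same lattice argument.

\begin{lemma}\label{small}
\begin{enumerate}
\item A nonzero bilinear form on $(\Z^2)^2$ with matrix $Q$ has $O\big(n^\varepsilon(1+XY/H(Q))\big)$ regular zeros with $x,y$ primitive, $|x|\leq X$, $|y|\leq Y$.
\item A trilinear form on $(\Z^2)^3$ has $O(n^\varepsilon XYZ)$ regular zeros with $x,y,z$ primitive, $|x|\leq X$, $|y|\leq Y$, $|z|\leq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A product of two forms in disjoint sets of blocks has no regular zero.

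(1) We may thus assume that $\det Q\neq0$, and that the entries of $Q$ are coprime. At a zero we have $Qy=\pm m(x_2,-x_1)$, where $m$ is a positive divisor of $\det Q$. For given $m$, the vector $y$ lies in the lattice $\{Qy\equiv0\bmod m\}$, which has index $m$ by the Smith normal form. It also lies in the set $\{|y|\leq Y,\ |Qy|\leq mX\}$, of area $O(mXY/H(Q))$. We conclude by Lemma \ref{gon}(1) and the divisor bound.

(2) Assume $Z\leq X,Y$, and let $Q(z)$ be the matrix of the form for fixed $z$. If a regular zero exists, two entries of $Q(z)$ are independent linear forms in $z$. Their ratio determines $\pm z$ and has height at most $H(Q(z))$. So $O(\min(U,Z)^2)$ of our vectors $z$ satisfy $H(Q(z))\leq U$, and $\sum_z1/H(Q(z))\ll Z$. By (1) the number of zeros is $\ll n^\varepsilon(Z^2+XYZ)$.
\end{proof}

A \emph{slice} of a form in a block $u\in\Z^a$ is obtained by substituting $u=\sigma_1p+\sigma_2p'$, where $p,p'\in\{0,1,2\}^a$ and $\sigma\in\Z^2$ is a new block. There are $O(1)$ slices.

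\begin{lemma}\label{slice}
Let $(u,z,w)$ be a regular zero of a trilinear form $F$, and let $\Lambda=F(\cdot,z,w)$. Then some slice in $u$ has a regular zero $(\sigma,z,w)$ with $\sigma$ primitive and $|\sigma|\ll H(\Lambda)$.
\end{lemma}

\begin{proof}
By regularity there are forms $\Lambda'=F(\cdot,z',w)$ and $\Lambda''=F(\cdot,z,w')$ which do not vanish at $u$. They are not proportional to $\Lambda$. So the polynomial $(\Lambda\wedge\Lambda')(p,p')\cdot(\Lambda\wedge\Lambda'')(p,p')$ is nonzero. It has degree at most $2$ in each variable, hence it does not vanish at some $p,p'\in\{0,1,2\}^a$. Take $\sigma$ proportional to $(\Lambda(p'),-\Lambda(p))$.
\end{proof}

Put $\eta=1/(16\ell)$.

\begin{lemma}\label{sigma}
Let $F(x,z,w)$ be trilinear, with $x\in\Z^2$. Let $\Sigma(T)$ be the probability, over $(z,w)$, that $(x,z,w)$ is a regular zero for some primitive $x$ with $|x|\leq T$. Then
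$$\Sigma(T)\ll Tn^{-7/4}+T^2n^{-2-\eta}.$$
\end{lemma}

\begin{proof}
Let $E=n^\eta$. Call a vector \emph{special} if it is orthogonal to two independent integer vectors of norm at most $E^2$. This has probability $O(E^{4\ell}n^{-2})=O(n^{-7/4})$. We may therefore discard the special $z$ and $w$.

Let $\Lambda$ be a nonzero integer linear form on $\Z^a$. We claim that
\begin{equation}\label{eqhyp}
\mathbb P\big(\Lambda(z)=0,\ z\text{ not special}\big)\ll\frac1{nH(\Lambda)}+\frac1{n^2E^2}.
\end{equation}
Let $V$ be the span of the integer zeros of $\Lambda$ in $[-n,n]^a$, and let $\Gamma=V\cap\Z^a$. We use Lemma \ref{gon}(2) and (3). If $\dim V=a-1$, then $\det\Gamma\geq H(\Lambda)$. If $\dim V\leq a-3$, the probability is $O(n^{-3})$. If $\dim V=a-2$, then either $\det\Gamma\gg E^2$ or all the points of $\Gamma$ are special. This proves \eqref{eqhyp}.

Fix $(x,w)$. By \eqref{eqhyp} and Lemma \ref{slice}, the probability that $z$ is not special and completes a regular zero is
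$$\ll\frac1{n^2E}+\sum_{|\sigma|\leq nE}\frac1{n|\sigma|}.$$
The sum is over the slices in $z$ and their regular zeros $(x,\sigma,w)$ with $\sigma$ primitive. Now fix such a slice and $(x,\sigma)$, and treat $w$ in the same way, with a new block $\sigma'$ and the threshold $nE^2$. Summing over $x$ and $\sigma$, we obtain
$$\Sigma(T)\ll n^{-7/4}+\frac{T^2}{n^2E}+\frac{T^2}{n^2E^2}\sum_{0<|\sigma|\leq nE}\frac1{n|\sigma|}+\frac1{n^2}\sum_{(x,\sigma,\sigma')}\frac1{|\sigma||\sigma'|}.$$
The first sum is $O(E)$. The last one is over the primitive regular zeros of $O(1)$ forms on $(\Z^2)^3$, with $|x|\leq T$ and $|\sigma|,|\sigma'|\leq nE^2$. It is $O(n^\varepsilon T)$ by Lemma \ref{small}(2) and a dyadic decomposition.
\end{proof}

\subsection{Proof of Proposition \ref{multi}}
Below $T,X,Y$ run over powers of $2$. At a regular zero every block is nonzero, and a block of dimension $2$ is determined up to a scalar by the others. Such a block is a nonzero multiple of a given primitive vector of norm in $(T/2,T]$ with probability $O(1/(nT))$.

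(1) By Lemma \ref{sigma}, the probability is $\ll\sum_{T\leq2n}\Sigma(T)/(nT)\ll n^{-2-\eta}$.

(2) Write the form as $x^{\mathsf T}Q(z,w)\,y$ with $x,y\in\Z^2$. Let $S(X,Y)$ be the mean, over $(z,w)$, of the number of regular zeros with $x,y$ primitive, $|x|\leq X$ and $|y|\leq Y$. The probability to be bounded is
$$\ll\sum_{X,Y\leq2n}\frac{S(X,Y)}{n^2XY}.$$
It is enough to show that $S(X,Y)\ll XYn^{-1-\eta/4}$. By symmetry we assume $X\leq Y$.

Suppose $XY\leq n^{1+\eta/2}$, so that $X\leq n^{1/2+\eta/4}$. We fix $x$ and apply Lemma \ref{sigma}. This gives
$$S(X,Y)\ll XY\big(Xn^{-7/4}+XYn^{-2-\eta}\big),$$
which suffices.

Suppose $XY>n^{1+\eta/2}$. By Lemma \ref{small}(1) we have $S(X,Y)\ll n^\varepsilon(1+XY\mathcal M)$. Here $\mathcal M$ is the mean of the function equal to $1/H(Q(z,w))$ if $(z,w)$ extends to a regular zero, and to $0$ otherwise. Consider the trilinear form $\langle u,Q(z,w)\rangle$, with $u\in\Z^4$. A regular zero $(x,y,z,w)$ gives a regular zero $(x\otimes y,z,w)$ of this form. We apply Lemma \ref{slice}, and then Lemma \ref{sigma} to each slice:
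$$\mathcal M\ll n^{-1-\eta/2}+\sum_{T\leq2n^{1+\eta/2}}\big(n^{-7/4}+Tn^{-2-\eta}\big)\ll n^{-1-\eta/2}.$$
Hence $S(X,Y)\ll XYn^{-1-\eta/2+\varepsilon}$. \qed

\section{Equations of circuits}\label{seccirc}

A circuit of coincidences on two letters is a \emph{triple edge}. We call \emph{triangle} a circuit of five coincidences on three letters. It has two double edges and one simple edge.

\begin{definition}
A basis is \emph{crowded} if two of its coincidences share an event. A pair $(W,B)\in\mathcal P$ is \emph{exceptional} if $B$ is crowded, or if there is $h\in\mathcal E(W)\setminus B$ such that $C(B,h)$ is neither a triple edge nor a triangle.
\end{definition}

\begin{proposition}\label{except}
There are $O(n^{3d-4})$ exceptional pairs.
\end{proposition}

\begin{lemma}\label{circuits}
Fix a multigraph with $q\geq3$ vertices, $m$ edges and minimal degree at least $3$, and put $N=2m-q$. The circuits with this graph which lie in a window have $O(n^{N-2})$ configurations if $q=3$, and $O(n^{N-3})$ configurations if $q\geq4$.
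\end{lemma}

\begin{proof}
The graph of a circuit is connected. Let $\epsilon_{e,i}=\pm1$ be the coefficient of $\alpha_i$ in the form $e$. A \emph{flow} is a vector $(\lambda_e)$ with $\sum_{e\ni i}\epsilon_{e,i}\lambda_e=0$ for all $i$. The flows form a space of dimension $m-q+1$, of which we fix an integer basis. Let $M$ be the $(m-q+1)\times q$ matrix whose column $M_i$ represents the form $\lambda\mapsto\sum_{e\ni i}\epsilon_{e,i}\lambda_ek_{e,i}$ on flows. This column is a linear function of the block $y_i$ of the letter $i$.

The linear relations between the $m$ coincidences are the flows in the left kernel of $M$. For a circuit this kernel is spanned by one flow $\lambda$, and all $\lambda_e$ are nonzero. So $M$ has rank $m-q$. Its right kernel has dimension $2q-m$, and it contains the positive vector $(\theta_i)$ of the line.

Any $m-q$ independent columns determine $\lambda$ up to a scalar. Each other block then satisfies the nontrivial linear equation $\lambda M_i=0$, which saves a factor $n$. This settles the case $2q-m\geq3$.

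In the other cases, let $S$ be a minimal dependent set of columns, with relation $\theta^S$. Extend it to a set $S^+$ of $m-q+1$ columns of rank $m-q$. There are $O(1)$ choices for $S$ and $S^+$. The determinant $F$ of the columns of $S^+$ is multilinear in their blocks, and it vanishes at our configuration. Its cofactor matrix there is a nonzero multiple of $\lambda\otimes\theta^S$. So the gradient of $F$ in $y_i$ is nonzero for each $i\in S$. If we fix all blocks except three or four blocks of $S$, we are thus counting regular zeros. Moreover $\sum_i(4-\deg i)=2(2q-m)$, so at least $2(2q-m)$ vertices have degree $3$. Their blocks have dimension $2$.

If $2q-m=1$, then $S$ consists of all the columns, because $\theta$ is positive. Proposition \ref{multi} gives the result.

If $2q-m=2$, at least four vertices have degree $3$. Suppose that some $S$ with $\#S\geq3$ contains one of them. Then Proposition \ref{multi}(1) saves $n^2$, and the block outside $S^+$ saves $n$.

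Suppose that there is no such $S$. The right kernel is a plane which contains a positive vector, so the complements of the minimal dependent sets partition the vertices into at least two classes. With three classes or more, a vertex of degree $3$ would lie in two minimal dependent sets. These cover all the vertices, so one of them would have at least three elements. Hence there are two classes, and they are the minimal dependent sets. This forces $q=4$, all degrees equal to $3$, and classes of size two, say $\{1,2\}$ and $\{3,4\}$.

In this last case every edge lies on a cycle, since $\lambda_e\neq0$, and a cycle through $i$ uses two of the three edges at $i$. It follows that $y_i\mapsto M_i$ is injective. The columns $M_1,M_2$ are nonzero and proportional. So the direction of $y_1$ determines that of $y_2$, and their heights are comparable. The number of pairs $(y_1,y_2)$ is therefore $\ll\sum_{y\in\Z^2,\,0<|y|\leq n}(n/|y|)^2\ll n^2\log n$. The same holds for $(y_3,y_4)$, and $n^4\log^2n\ll n^5=n^{N-3}$.
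\end{proof}

\subsection{Proof of Proposition \ref{except}}
The configuration of a crowded basis satisfies an equation $k_{e,i}=k_{e',i}$. These bases have $O(n^{3d-5})$ configurations, and give $O(n^{3d-4})$ pairs.

Consider now the circuits $C=C(B,h)$, where $(W,B)\in\mathcal P$ and $B$ is not crowded. Fix the graph of $C$, and let $N$ be the number of coordinates of its configuration. We claim that $O(n^{N-2})$ configurations occur, and only $O(n^{N-3})$ if $C$ is neither a triple edge nor a triangle. We use induction on the number of letters.

A triple edge contains two consecutive coincidences, whose indices differ by a primitive vector $v$. The third one has $O(n/r)$ positions, and $\sum_{v:\,r\leq n}n/r\ll n^2=n^{N-2}$. If $C$ has at least three letters and minimal degree at least $3$, we apply Lemma \ref{circuits}; on three letters such a circuit is a triangle.

Otherwise some letter has degree $2$ in $C$. The linear relation of $C$ forces the two edges at this letter to share their event. As $B$ is not crowded, they are $h$ and some $e\in B$. Their two other events form a coincidence $h'\in\mathcal E(W)$, and $h'\notin B$ for the same reason. Then $C(B,h')=(C\setminus\{h,e\})\cup\{h'\}$. This circuit has one letter less, and its configuration has $N-1$ coordinates and determines that of $C$. By induction there are $O(n^{N-3})$ possibilities. The claim is proved.

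The configuration of $C$ fixes $N-2$ of the $3d-4$ coordinates of $B$. So the remaining exceptional bases have $O(n^{N-3}n^{3d-2-N})=O(n^{3d-5})$ configurations. \qed

\section{First term}\label{secfirst}

This section is devoted to the following count.

\begin{theorem}\label{first}
We have $\#\mathcal P=c_dn^{3d-3}+O(n^{3d-4})$.
\end{theorem}

Consider $2d-2$ coincidences of a line, with graph $G$ and times $s_e$. Write $k_{e,i}=\omega_is_e+\beta_i$, where $\omega$ is the velocity of the line. In the coordinates $u_i=\omega_i\theta_i$, $u'_i=\alpha_i+\beta_i\theta_i$ of $\R^{2d}$, the form of an edge $e$ of type $ij$ is $u'_i-u'_j+s_e(u_i-u_j)$. So the forms are independent if and only if $D_G(s)\neq0$. This remains true for real $k_{e,i}$. By Laplace expansion, $D_G$ is a nonzero polynomial exactly when $G\in\mathcal G_d$. This argument is familiar from the rigidity of bar-and-body frameworks \cite{WW}.

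Fix $G\in\mathcal G_d$ and an edge $e_0$. The double edges $\{e_j,e'_j\}$, $1\leq j\leq\nu$, form a forest, and we always take $e_j$ earlier than $e'_j$. If the $j$-th one has type $ii'$, put
$$v_j=(k_{e'_j,i}-k_{e_j,i},\ k_{e'_j,i'}-k_{e_j,i'}).$$
We write configurations as $\mathbf k=(v,\mathbf y)$, with $v=(v_1,\dots,v_\nu)$ and $\mathbf y\in\Z^{3d-4-2\nu}$. A basis is primitive exactly when all the $v_j$ are primitive.

\begin{definition}
Let $\Delta$ be the simplex $\{\xi_i>0,\ \sum_i\xi_i=1\}$, with the measure $d\xi=d\xi_1\cdots d\xi_{d-1}$. Consider the points $(\xi,s)\in\Delta\times[0,1]^{2d-2}$ such that $D_G(s)\neq0$ and $\delta_j:=s_{e'_j}-s_{e_j}>0$ for all $j$. To such a point we associate the real configuration $\mathbf k$ of the numbers $k_{e,i}=n\xi_is_e$, and the number $t=ns_{e_0}$. We denote by $\Omega$ the set of the pairs $(\mathbf k,t)$ so obtained, and by $\Omega_v$ its fibre above $v$.
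\end{definition}

The set $\Omega$ is tame. The map $(\xi,s)\mapsto(\mathbf k,t)$ is injective, because independent forms determine the line.

\begin{lemma}\label{windows}
Let $\mathbf k$ be an integer point. The number of pairs $(W,B)$, where $B$ is a basis of $W$ with graph $G$ and configuration $\mathbf k$, differs by $O(1)$ from the length of $\{t:(\mathbf k,t)\in\Omega\}$.
\end{lemma}

\begin{proof}
Both quantities vanish unless $\mathbf k$ comes from independent coincidences of a line. In that case choose the unit of time so that $\sum_i\omega_i=n$. Let $L$ be the time between the first and the last of these coincidences. The length is $n(1-L)_+$. There are $nL+O(1)$ events between the first and the last coincidence, so the number of windows is $n(1-L)_++O(1)$.
\end{proof}

\begin{lemma}\label{jacob}
On $\Omega$ we have $d\mathbf k\,dt=n^{3d-3}\prod_i\xi_i^{d_i-2}\,|D_G(s)|\,d\xi\,ds$.
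\end{lemma}

\begin{proof}
Write $k_{e,i}=\omega_is_e+\beta_i$ with $\omega=n\xi$, and treat $n=\sum_i\omega_i$ and $\beta$ as variables. Put $U_i=d\omega_i/\omega_i$ and $V_i=d\beta_i/\omega_i$. For an edge of type $ij$,
$$dk_{e,i}\wedge dk_{e,j}=\omega_i\omega_j\,(ds_e+s_eU_i+V_i)\wedge\big(s_e(U_j-U_i)+V_j-V_i\big).$$
The product of the last factors over all edges is $\pm D_G(s)\bigwedge_{i<d}(U_i-U_d)\wedge(V_i-V_d)$. Modulo these differences we have $dn=nU_d$. Modulo $dn$ we have $dt=n\,ds_{e_0}$. The first factor of $e_0$ then reduces to $V_d$, and that of any other edge to $ds_e$. Thus
$$dn\wedge dt\wedge\bigwedge_{e,i}dk_{e,i}=\pm n^2\prod_i\omega_i^{d_i-2}\,D_G(s)\,d\omega\,d\beta\,ds.$$
We use $d\omega=n^{d-1}dn\,d\xi$ and $\sum_i(d_i-2)=2d-4$, and we divide by $dn\,d\beta$.
\end{proof}

Let $\rho_c=\sum_{i\in c}\xi_i$, where $c$ runs over the components of the forest of double edges, isolated vertices included. Then $\rho$ lies in a simplex, and $\xi$ is a rational function of $\rho$ and of the ratios $x_j=a_j/r_j=\xi_i/(\xi_i+\xi_{i'})$. We have
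$$\delta_j=r_j/R_j,\qquad\text{where}\quad R_j=n(\xi_i+\xi_{i'})\leq n.$$

\begin{lemma}\label{fibre}
The image of the Lebesgue measure of $\Omega_v$ under the map $\rho$ is
$$J\,n^{3d-3-2\nu}f(\xi)\prod_j(1-\delta_j)_+\,d\rho,\qquad f(\xi)=\frac{\prod_i\xi_i^{d_i-1-\nu_i}}{\prod_c\rho_c},$$
where $J$ depends only on $G$. We have $f\leq1$, and $f\leq\xi_i$ if $\nu_i\geq2$.
\end{lemma}

\begin{proof}
The exterior product of the two rows of a double edge is $\delta_j$ times a constant. So $|D_G(s)|=D'\prod_j\delta_j$, where $D'$ depends only on the times of the simple edges. Let $J$ be the integral of $D'$ over these times. Logarithmic coordinates give
$$\frac{d\xi}{\prod_i\xi_i}=\frac{d\rho}{\prod_c\rho_c}\prod_j\frac{dx_j}{x_j(1-x_j)},\qquad x_j(1-x_j)=\frac{n^2\xi_i\xi_{i'}}{R_j^2}.$$
Also $dv\,d\rho=\prod_j(R_j^2\delta_j\,d\delta_j\,dx_j)\,d\rho$. Lemma \ref{jacob} becomes
$$d\mathbf k\,dt=n^{3d-3-2\nu}f(\xi)\,D'\,dv\,d\rho\prod_{e\notin\{e'_1,\dots,e'_\nu\}}ds_e.$$
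Since $s_{e_j}$ ranges over $[0,1-\delta_j]$, integration in $s$ gives the formula.

As $d_i\geq\max(2,2\nu_i)$, the exponent of $\xi_i$ in $f$ is nonnegative, and it is positive if $\nu_i\geq2$. If there is only one component, then $\rho_c=1$. Otherwise at least two edges leave each component $c$, so the exponents in $c$ add up to at least $\#c$. The bounds follow from $\xi_i\leq\rho_c\leq1$ for $i\in c$.
\end{proof}

\subsection{Proof of Theorem \ref{first}}
We apply Lemma \ref{windows}, and then Lemma \ref{dav} in the variable $\mathbf y$, for fixed $v$ and $t$. The number of pairs of $\mathcal P$ with graph $G$ is thus
$$\sums_v\vol\Omega_v+O(n^{3d-4}).$$
Insert Lemma \ref{fibre} and fix $\rho$. As a function of one vector $v_j$, the product $f(\xi)\prod_l(1-\delta_l)_+$ has the form required in Lemma \ref{farey}. We can therefore replace the $\nu$ sums by integrals, one after the other. Each step gives a factor $1/\zeta(2)$ and an error $O(n^{3d-3-2\nu}\cdot n^{2\nu-2}\cdot n)=O(n^{3d-4})$. The main term is $\zeta(2)^{-\nu}\vol\Omega$. By Lemma \ref{jacob} and Dirichlet's integral,
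\begin{equation}\label{eqvol}
\frac{\vol\Omega}{\zeta(2)^{\nu}}=\frac{n^{3d-3}}{(2\zeta(2))^{\nu}}\,\frac{\prod_i(d_i-2)!}{(3d-5)!}\int_{[0,1]^{2d-2}}|D_G|=c(G)\,n^{3d-3}.
\end{equation}
We sum over $G\in\mathcal G_d$. \qed

\section{Second term}\label{secsecond}

We now count the broken pairs.

\begin{theorem}\label{second}
We have $\#\mathcal K=c'_dn^{3d-4}\log n+O(n^{3d-4})$.
\end{theorem}

For $d=2$ the set $\mathcal K$ is empty and $c'_2=0$. We assume $d\geq3$.

\begin{definition}
Let $\mathcal T$ be the set of triples $(W,B_0,h)$ such that $(W,B_0)\in\mathcal P$, and $h\in\mathcal E(W)$ joins the two ends of a path formed by two double edges of $B_0$. We denote by $C$ the set made of $h$ and these two double edges. Let $\mathcal T'\subset\mathcal T$ be the set of triples for which $C$ is a circuit and $h$ is the only coincidence of its type in $W$.
\end{definition}

We first describe the configurations of $C$. Name the letters so that the double edges have types $12$ and $32$. Write their vectors as $v_1=(a_1,b_1)$ and $v_2=(a_2,b_2)$, where $b_1$ and $b_2$ refer to the letter $2$. Put $g=\gcd(a_1,a_2)$, and define $p=(p_1,p_2)$ and $y_0$ by
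$$k_{h,1}-k_{e_1,1}=\frac{p_1a_1}g,\qquad k_{h,3}-k_{e_2,3}=\frac{p_2a_2}g,\qquad y_0=k_{e_2,2}-k_{e_1,2}.$$
We have $a_1\theta_1=b_1\theta_2$ and $a_2\theta_3=b_2\theta_2$. So $h$ is a coincidence if and only if
\begin{equation}\label{eqtri}
y_0=\frac{p_1b_1}g-\frac{p_2b_2}g.
\end{equation}
The two fractions have denominators dividing $a_1$ and $a_2$ respectively. They differ by an integer, so their common denominator divides $g$. Since $a_j$ and $b_j$ are coprime, $p_1$ and $p_2$ are integers. Thus, for given $v_1,v_2$, the integer solutions are parametrized by the lattice
$$\Gamma=\{p\in\Z^2:\ p_1b_1\equiv p_2b_2\bmod g\},\qquad\det\Gamma=g.$$
In a window we have $r_j\leq n$, and both $p_ja_j/g$ and $p_jb_j/g$ are $O(n)$. So $p$ lies in a box $|p_j|\ll gn/r_j$. As $\lambda_1(\Gamma)\leq g$, Lemma \ref{dav} counts the points of $\Gamma$ in a tame subset of this box with an error $O(\mathcal R)$, where
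$$\mathcal R=\frac{gn}{\lambda_1(\Gamma)}\Big(\frac1{r_1}+\frac1{r_2}\Big).$$

\begin{lemma}\label{error}
The sum of $\mathcal R$ over the primitive $v_1,v_2$ with $r_1,r_2\leq n$ is $O(n^4)$.
\end{lemma}

\begin{proof}
Fix $g$. The lattice $\Gamma$ depends only on the invertible class $b_2/b_1$ modulo $g$. A nonzero vector of $\Gamma$ of norm less than $g$ has $p_2\neq0$, and a given vector belongs to $\Gamma$ for at most $\gcd(p_2,g)$ classes. So $O(\min(g,U^2\sigma_0(g)))$ classes satisfy $\lambda_1(\Gamma)\leq U$. The sum of $1/\lambda_1(\Gamma)$ over the classes is therefore $O(\sqrt{g\sigma_0(g)})$.

By symmetry it is enough to treat the term in $1/r_1$. There are at most $n/g$ values of $a_2$, and $O(n/g)$ values of $b_2$ in each class. The sum of $n/r_1$ over the $v_1$ with $g|a_1$ is $O(n^2/g)$. The total is
$$\ll\sum_gg\cdot\frac{n^2}g\cdot\frac{n^2}{g^2}\sqrt{g\sigma_0(g)}\ll n^4.$$
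\end{proof}

\begin{lemma}\label{rare}
The sets $C$ have $O(n^4\log n)$ configurations. Moreover $\#(\mathcal T\setminus\mathcal T')=O(n^{3d-4})$.
\end{lemma}

\begin{proof}
For given $v_1,v_2$ there are $O(gn^2/(r_1r_2)+\mathcal R)$ values of $p$. Lemmas \ref{gcd} and \ref{error} give the first statement. The configuration of $C$ fixes five coordinates of $B_0$. So for the second statement it is enough to show that the triples outside $\mathcal T'$ give $O(n^4)$ configurations of $C$.

Suppose that $C$ is not a circuit. Then the letter $1$ or the letter $3$ has degree $2$ in $C(B_0,h)$, so $h$ shares an event with another edge of $C$. Hence $p_1$ or $p_2$ belongs to $\{0,g\}$, and both are multiples of $g$. This leaves $O(n/r_1+n/r_2)=O(\mathcal R)$ values of $p$.

Suppose that $W$ contains a second coincidence of type $13$, and put $g'=\gcd(b_1,b_2)$. By \eqref{eqtri} the two vectors $p$ differ by a nonzero multiple of $(b_2,b_1)/g'$. Hence $gg'n\gg r_1b_2$. Apart from the sum of $\mathcal R$, the number of configurations is
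$$\ll\sums_{v_1,v_2}\frac{gn^2}{r_1r_2}\Big(\frac{gg'n}{r_1b_2}\Big)^{1/3}
\ll n^{7/3}\sum_{g,g'\leq n}\frac{g^{4/3}g'^{1/3}}{(gg')^2}\int\frac{dv_1}{r_1^{4/3}}\int\frac{dv_2}{r_2b_2^{1/3}}.$$
Here we have bounded sums of decreasing functions over $g\Z\times g'\Z$ by integrals over $(0,n]^2$. Both integrals are $O(n^{2/3})$, and the sum over $g,g'$ is $O(n^{1/3})$. The total is $O(n^4)$.
\end{proof}

\begin{proposition}\label{countT}
We have $\#\mathcal T=c'_dn^{3d-4}\log n+O(n^{3d-4})$.
\end{proposition}

\begin{proof}
Fix the graph $G$ of $B_0$ and the two double edges, named as above. We take $y_0$ as one of the coordinates of $\mathbf y$. We add to $\Omega$ the time $s_h\in[0,1]$ of $h$. Since $s_h-s_{e_j}=\delta_jp_j/g$ for $j=1,2$, we can use $p$ in place of $(y_0,s_h)$. It lies in the box $|p_j|\leq gn/r_j$, and by \eqref{eqtri}
$$\frac{dp_1\,dp_2}{\det\Gamma}=\frac g{b_2\delta_1}\,dy_0\,ds_h=\frac g{n\xi_2\delta_1\delta_2}\,dy_0\,ds_h.$$

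As in Lemma \ref{windows}, the number of windows containing $B_0\cup\{h\}$ is the length of the set of admissible $t$, up to $O(1)$. These errors add up to $O(n^{3d-5}\log n)$, by the first count in the proof of Lemma \ref{rare}. Next we replace the sum over $p\in\Gamma$ by an integral. By Lemma \ref{error} this costs $O(n^4\cdot n^{3d-9}\cdot n)=O(n^{3d-4})$. Then we apply Lemma \ref{dav} to the other coordinates of $\mathbf y$, at a cost $O(n^{3d-5}\log n)$. By Lemma \ref{fibre}, the number of triples is
$$J\,n^{3d-4-2\nu}\int\sums_v g\,\frac{f(\xi)}{\xi_2\delta_1\delta_2}\prod_j(1-\delta_j)_+\,d\rho+O(n^{3d-4}).$$

We have $f\leq\xi_2$ and $1/\delta_j\leq n/r_j$. So Lemma \ref{gcd} applies to $(v_1,v_2)$ when $\rho,v_3,\dots,v_\nu$ are fixed. After that, Lemma \ref{farey} applies to each of $v_3,\dots,v_\nu$. Up to $O(n^{3d-4})$ we obtain
$$\frac{\kappa\log n}{\zeta(2)^{\nu-2}}\int_\Omega\frac{d\mathbf k\,dt}{n\xi_2\delta_1\delta_2}.$$
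We compare this integral with $\vol\Omega$, using Lemma \ref{jacob} and $|D_G|=D'\prod_j\delta_j$. Each factor $1/\delta_j$ replaces $\int_0^1\delta(1-\delta)\,d\delta=1/6$ by $\int_0^1(1-\delta)\,d\delta=1/2$. The factor $1/\xi_2$ multiplies Dirichlet's integral by $(3d-5)/(d_2-2)$. By \eqref{eqvol} the main term is
$$9\zeta(2)^2\kappa\,\frac{3d-5}{d_2-2}\,c(G)\,n^{3d-4}\log n.$$
We have $9\zeta(2)^2=\pi^4/4$. It remains to sum over $G$ and over the pairs of adjacent double edges.
\end{proof}

\subsection{Proof of Theorem \ref{second}}
We must show that $\#\mathcal K=\#\mathcal T+O(n^{3d-4})$. For a triple of $\mathcal T$ put
$$\Phi(W,B_0,h)=(W,B),\qquad B=(B_0\cup\{h\})\setminus\{\min C\}.$$

$\bullet$ \emph{Upper bound.} Let $(W,B)$ be broken by $h_1$, and not exceptional. Then $C(B,h_1)$ is a triangle; let $h$ be its simple edge. If $h_1=h$, then $(W,B)=\Phi(W,B,h)$. Otherwise $h_1$ precedes an edge $e\in B$ of the same type, and this type is the least of the three. Let $e^-$ be the predecessor of $e$. Since $\{e^-,e\}$ and $\{h_1,e\}$ have the same span, $B_0=(B\setminus\{h\})\cup\{e^-\}$ is a primitive basis. Then $(W,B)=\Phi(W,B_0,h)$. With Proposition \ref{except} we get $\#\mathcal K\leq\#\mathcal T+O(n^{3d-4})$.

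$\bullet$ \emph{Lower bound.} For a triple of $\mathcal T'$, the set $B$ is a primitive basis, broken by $\min C$. So $\Phi(\mathcal T')\subset\mathcal K$.

A pair $(W,B)$ has at most one preimage in $\mathcal T'$ for each set $S$ of three letters of $C$. Indeed, consider the least type in $S$. If $B$ has no edge of this type, then $B_0=B$, and $h$ is the only coincidence of this type in $W$. Otherwise $\min C$ is the predecessor of the edge of $B$ of this type, and $h$ is the other simple edge of $B$ in $S$.

By Lemma \ref{rare}, it remains to show that $O(n^{3d-4})$ pairs $(W,B)$ have preimages on two different sets $S,S'$. Let $C=C(B,h_1)$ and $C'=C(B,h'_1)$ be the two triangles, with $h_1=\min C$ and $h'_1=\min C'$.

If $\#(S\cap S')\leq1$, the configurations of $C$ and $C'$ fix ten coordinates of $B$. By Lemma \ref{rare} the number of pairs is $O((n^4\log n)^2\,n^{3d-14}\,n)=O(n^{3d-4})$.

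Suppose $\#(S\cap S')=2$. The basis $B$ has four edges in $S$, four in $S'$, and at most six in $S\cup S'$. So $C$ and $C'$ share a double edge $\{e,e'\}$ of $B$. Then $B'=(B\setminus\{e\})\cup\{h'_1\}$ is a primitive basis. Eliminating $e$ between the relations of $C$ and $C'$, we see that $C(B',h_1)$ uses four letters. Thus $(W,B')$ is exceptional. It determines $B$ up to $O(1)$ choices, since $e$ and $e'$ are consecutive. Proposition \ref{except} concludes. \qed

\section{Proof of the main theorem}

The expansion follows from Proposition \ref{reduc} and Theorems \ref{first} and \ref{second}. Every $c(G)$ is positive, because $D_G\neq0$. The doubled path belongs to $\mathcal G_d$, so $c_d>0$, and $c'_d>0$ when $d\geq3$.

The set $\mathcal G_3$ has six elements. For each of them $|D_G|=|s_1-s_2|\,|s_3-s_4|$ with a suitable numbering of the edges, and the integral is $1/9$. Three graphs have two double edges and degrees $2,4,2$, so that $c(G)=1/(12\pi^4)$. The other three have one double edge and degrees $3,3,2$, so that $c(G)=1/(72\pi^2)$. Therefore
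$$c_3=\frac1{4\pi^4}+\frac1{24\pi^2}=\frac{\pi^2+6}{24\pi^4},\qquad c'_3=\pi^4\kappa\cdot\frac1{4\pi^4}\cdot\frac12=\frac\kappa8.\qquad\Box$$

\begin{remark}
For $d=2$ the formula gives $c_2=1/\pi^2$, in agreement with \cite{Mi}. For $d=3$ we have $c_3\approx0.00679$ and $c'_3\approx0.018$. The table \cite{OEIS} lists $p(20,3)=370659$ and $p(30,3)=4269279$. Between these two values of $n$, the quantity $(c_3n^6-p(n,3))/n^5$ increases by about $0.008$, while $c'_3\log(3/2)\approx0.007$.
\end{remark}

\end{document}
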